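\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\esup}{ess\,sup}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[The sharp $A_q$ constant of a reverse-H\"older weight]{A short proof of the sharp $A_q$ bound for reverse-H\"older weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dindo\v{s} and Wall determined the largest possible $A_q$ and $A_\infty$ constants of a weight on an interval with a given reverse-H\"older constant. We obtain their theorem by integrating one level set inequality, which follows in a few lines from the rising sun lemma. No Bellman function, rearrangement or Hardy inequality is used.

The same computation gives the sharp constants in Gehring's lemma, and it applies without change to weights defined on rectangles in $\R^n$.
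\end{abstract}

\maketitle

\section{Introduction}
Let $I$ be a bounded interval, and write $\avg{f}_J=\frac1{|J|}\int_J f$. By a weight we mean a non-negative function $w$ on $I$ whose averages over subintervals are positive and finite. For $1<p<\infty$, the reverse-H\"older class $RH_p^\delta(I)$ is the set of weights such that
\begin{equation}\label{RH}
\avg{w^p}_J^{1/p}\le \delta\avg{w}_J \qquad\text{for all intervals } J\subset I.
\end{equation}
For $p=\infty$ the left side is replaced by $\esup_J w$. Only constant weights satisfy \eqref{RH} with $\delta=1$, so we take $\delta>1$ throughout. The Muckenhoupt constants of $w$ are
\[
[w]_{A_q}=\sup_{J\subset I}\,\avg{w}_J\avg{w^{-1/(q-1)}}_J^{q-1}\quad(1<q<\infty),
\]
\[
[w]_{A_\infty}=\sup_{J\subset I}\,\avg{w}_J\exp(-\avg{\log w}_J).
\]

By the work of Coifman and Fefferman \cite{CF}, a reverse-H\"older weight has a finite $A_q$ constant once $q$ is large enough. Dindo\v{s} and Wall \cite{DW} found the best bound for this constant in terms of $p$, $q$ and $\delta$. The purpose of this note is to give a short and self-contained proof of their theorem.

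\section{Statement of Results}
The critical exponents are determined by the function
\[
h(u)=(u/\delta)^p-1-p(u-1),\qquad u\ge0 .
\]
It is convex, positive at $0$ and near $\infty$, and negative at $1$. It therefore has exactly two zeros $q_*<1<q^*$, and
\begin{equation}\label{signs}
h\le0 \text{ on } [q_*,q^*],\qquad h>0 \text{ elsewhere.}
\end{equation}
The number $q^*=q^*(p,\delta)$ is the critical value of \cite{DW}, whose main theorem reads as follows.

\begin{thm}\label{main}
Let $1<p<\infty$ and $w\in RH_p^\delta(I)$. Then
\[
[w]_{A_q}\le\frac1{q^*}\left(\frac{q-1}{q-q^*}\right)^{q-1}\quad(q^*<q<\infty),
\qquad
[w]_{A_\infty}\le\frac{e^{q^*-1}}{q^*}.
\]
There is a weight in $RH_p^\delta(I)$ that attains all these bounds and has $[w]_{A_q}=\infty$ for every $q\in(1,q^*]$.
\end{thm}

Two companion results of \cite{DW} come at little extra cost. For the second, put $t^*=1/(1-q_*)$. Since $1-p/t^*=(q_*/\delta)^p>0$, we have $t^*>p$.

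\begin{thm}\label{endpoint}
Theorem \ref{main} holds for $p=\infty$, with $\delta$ in place of $q^*$.
\end{thm}

\begin{thm}\label{gehring}
Let $1<p<\infty$, $w\in RH_p^\delta(I)$ and $p\le t<t^*$. Then
\[
\sup_{J\subset I}\frac{\avg{w^t}_J^{1/t}}{\avg{w}_J}\le\frac{t^*-1}{t^*}\left(\frac{t^*}{t^*-t}\right)^{1/t}.
\]
There is a weight in $RH_p^\delta(I)$ that attains this bound and is not in $L^{t^*}(I)$.
\end{thm}

Earlier work on these questions mostly follows one of two routes. The first passes to the monotone rearrangement, shows that it still satisfies \eqref{RH}, and then studies monotone weights, typically by Hardy-type inequalities. The exponent $t^*$ was found in this way by D'Apuzzo and Sbordone \cite{DS} and Korenovskii \cite{Ko}, and the exponent $q^*$ by Malaksiano \cite{Ma}. See also Nikolidakis \cite{Ni}, and Popoli \cite{Po}, who gives a unified treatment of sharp exponents and constants for general reverse-H\"older classes. The second route is the Bellman function method, used by Vasyunin \cite{Va} for Muckenhoupt weights and then in \cite{DW}. It requires an implicitly defined function of two variables, a check of its concavity, a splitting lemma in an enlarged domain, and a limiting argument. Stolyarov and Zatitskiy \cite{SZ} developed it into a general theory.

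Our proof returns to the scheme of Gehring \cite{Ge} and of \cite{CF}: prove an inequality at each level $\lambda$, then integrate against a power of $\lambda$. Using the rising sun lemma to avoid losses is also an old idea, found in Klemes \cite{Kl} and in \cite{Ko}. Recent direct proofs of sharp estimates for $A_1$ and for $BLO$ are given in \cite{NT} and \cite{Zh}. What we add is the particular level set inequality of Theorem \ref{level}, which we have not found in the literature, and the observation that a single integration of it gives the exact constants. We do not reprove the formula for the Bellman function in \cite{DW}, or the non-sharp estimate for cubes given there.

Section \ref{ideas} states the level set inequality, and section \ref{deduction} derives the upper bounds from it. The inequality is proved in section \ref{levelproof}. Section \ref{extremal} shows that the bounds are attained, and section \ref{ndim} treats rectangles. The appendix contains a proof of the rising sun lemma.

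\section{Level set ideas}\label{ideas}
If $K$ is an interval with $\avg{w}_K=\lambda$, the affine part of $h$ averages out, and \eqref{RH} gives
\begin{equation}\label{tangent}
\avg{h(w/\lambda)}_K=\frac{\avg{w^p}_K}{(\delta\lambda)^p}-1\le0 .
\end{equation}
In the language of \cite{Va,DW}, we have replaced the curve $x_2=(\delta x_1)^p$ by its tangent line at $x_1=\lambda$. The gain is that \eqref{tangent} can be summed over disjoint intervals. To dispose of the part of the domain that these intervals miss, we cut $h$ off at one of its zeros:
\[
h^*=h\,\mathbf 1_{[0,q^*]},\qquad h_*=h\,\mathbf 1_{[q_*,\infty)} .
\]

\begin{thm}\label{level}
Let $1<p<\infty$ and $w\in RH_p^\delta(J)$. Then
\begin{align}
\avg{h^*(w/\lambda)}_J&\le0\qquad\text{for } 0<\lambda\le\avg{w}_J,\label{low}\\
\avg{h_*(w/\lambda)}_J&\le0\qquad\text{for } \lambda\ge\avg{w}_J.\label{high}
\end{align}
\end{thm}

Theorems \ref{main} and \ref{endpoint} use only \eqref{low}. The reason to expect a sharp result is that \eqref{low} is an equality, for every admissible $\lambda$, when $w(x)=x^{q^*-1}$ on $(0,1)$. Indeed, $\{w\le q^*\lambda\}$ is then an interval on which $w$ has average $\lambda$ and \eqref{RH} is an equality.

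\section{Proof of Theorems \ref{main}, \ref{endpoint} and \ref{gehring}}\label{deduction}
Here we prove the upper bounds. The extremal weights are given in section \ref{extremal}. For real $s\ne0,-1,-p$, set
\[
P(u)=\frac{(u/\delta)^p}{s+p}-\frac{pu}{s+1}+\frac{p-1}{s},
\qquad\text{so that}\qquad (u^sP(u))'=u^{s-1}h(u),
\]
and
\[
c=\frac1{s+p}-\frac p{s+1}+\frac{p-1}s=\frac{p(p-1)}{s(s+1)(s+p)}.
\]
If $\kappa$ is a zero of $h$, then $(\kappa/\delta)^p=1+p(\kappa-1)$, and hence
\begin{equation}\label{Proot}
P(\kappa)=c+p(\kappa-1)\left(\frac1{s+p}-\frac1{s+1}\right)=c\,\bigl(1-s(\kappa-1)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $J\subset I$ and $q>q^*$, and take $s=1/(q-1)$. By Minkowski's inequality, $w+\varepsilon\in RH_p^\delta(I)$ for every $\varepsilon>0$. By monotone convergence we may therefore assume that $\inf w>0$. We also normalize so that $\avg{w}_J=1$.

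For $v>0$, the substitution $u=v/\lambda$ gives
\begin{align*}
\int_0^1h^*(v/\lambda)\,\frac{d\lambda}{\lambda^{s+1}}
&=v^{-s}\int_v^\infty h^*(u)u^{s-1}\,du\\
&\ge v^{-s}\int_v^{q^*}h(u)u^{s-1}\,du=(q^*/v)^sP(q^*)-P(v).
\end{align*}
The inequality is an equality if $v\le q^*$. If $v>q^*$, its left side is zero and its right side is negative by \eqref{signs}.

Put $v=w(x)$ and average over $J$. Fubini's theorem applies, since $h^*(w/\lambda)$ is bounded and vanishes for $\lambda<(\inf w)/q^*$. By \eqref{low}, the average of the left side is at most $0$. Thus
\[
(q^*)^sP(q^*)\avg{w^{-s}}_J\le\avg{P(w)}_J\le c,
\]
where the last step uses $\avg{w}_J=1$ and $\avg{w^p}_J\le\delta^p$. Now $c>0$, and $P(q^*)=c\,\frac{q-q^*}{q-1}>0$ by \eqref{Proot}. Therefore
\[
\avg{w^{-s}}_J^{1/s}\le\frac1{q^*}\left(\frac{q-1}{q-q^*}\right)^{q-1},
\]
which is the $A_q$ bound. By Jensen's inequality $[w]_{A_\infty}\le[w]_{A_q}$, and letting $q\to\infty$ gives the $A_\infty$ bound.
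\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
We have $RH_\infty^\delta(I)\subset RH_p^\delta(I)$ for every $p$. Moreover $q^*(p,\delta)\to\delta$ as $p\to\infty$, because $h(\delta)<0$, while for each fixed $u>\delta$ we have $h(u)>0$ when $p$ is large. Let $p\to\infty$ in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gehring}]
For $t=p$ the asserted constant equals $\delta$, so let $p<t<t^*$. We first check that $w_N=\min(w,N)$ belongs to $RH_p^\delta(I)$, a fact known from \cite{RVV}. Given an interval $K\subset I$, let $\theta=\avg{w_N}_K/\avg{w}_K\le1$. Then
\[
w_N^p-(\theta w)^p\le pw_N^{p-1}(w_N-\theta w)\le pN^{p-1}(w_N-\theta w),
\]
first by convexity, and then because $w_N\ge\theta w$ wherever $w_N<N$. Averaging over $K$ gives $\avg{w_N^p}_K\le\theta^p\avg{w^p}_K\le\delta^p\avg{w_N}_K^p$.

By monotone convergence we may thus assume that $w$ is bounded. Fix $J$, normalize so that $\avg{w}_J=1$, and take $s=-t$. As before, for $v>0$,
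\begin{align*}
\int_1^\infty h_*(v/\lambda)\lambda^{t-1}\,d\lambda
&=v^t\int_0^v h_*(u)u^{-t-1}\,du\\
&\ge v^t\int_{q_*}^v h(u)u^{-t-1}\,du=P(v)-(v/q_*)^tP(q_*),
\end{align*}
and the inequality between the extreme terms extends to $v=0$ by continuity. Put $v=w(x)$, average, and use \eqref{high}. Fubini's theorem applies because $w$ is bounded. The coefficient of $u^p$ in $P$ is now negative, so
\[
q_*^{-t}P(q_*)\avg{w^t}_J\ge\avg{P(w)}_J\ge c .
\]
Here $c<0$, and $P(q_*)=c\,(1-t/t^*)$ by \eqref{Proot}. Hence $\avg{w^t}_J\le q_*^t\,t^*/(t^*-t)$, and it remains to recall that $q_*=(t^*-1)/t^*$.
\end{proof}

\section{The level set inequality}\label{levelproof}
We use the following classical form of F.~Riesz's rising sun lemma (see \cite{Kl,KLS}, or the appendix).

\begin{lem}\label{sun}
Let $f\in L^1(J)$ and $\int_Jf\ge0$. There is an at most countable family of disjoint intervals $J_k\subset J$ such that $\int_{J_k}f=0$ for each $k$, and $f\ge0$ almost everywhere on $J\setminus\bigcup_kJ_k$.
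\end{lem}

\begin{proof}[Proof of Theorem \ref{level}]
By \eqref{signs}, we have $h^*\le h$ everywhere and $h^*\le0$ on $[1,\infty)$. For $0<\lambda\le\avg{w}_J$, apply Lemma \ref{sun} to $f=w-\lambda$. Then $\avg{w}_{J_k}=\lambda$ for each $k$, and $w/\lambda\ge1$ almost everywhere outside these intervals. So, by \eqref{tangent},
\[
\int_Jh^*(w/\lambda)\le\sum_k\int_{J_k}h^*(w/\lambda)\le\sum_k\int_{J_k}h(w/\lambda)\le0 .
\]
This is \eqref{low}. For \eqref{high}, argue in the same way with $f=\lambda-w$, using that $h_*\le h$ everywhere and $h_*\le0$ on $[0,1]$.
\end{proof}

\section{Extremal weights}\label{extremal}
After an affine change of variable, $I=(0,1)$. As in \cite{DW}, the extremal weights are powers, $w(x)=x^{\kappa-1}$. For these,
\begin{equation}\label{moments}
\avg{w^r}_{(0,b)}=\frac{b^{r(\kappa-1)}}{1+r(\kappa-1)}
\end{equation}
when the denominator is positive, and the average is infinite otherwise.

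\begin{lem}\label{power}
If $\kappa$ is $q^*$ or $q_*$, then $x^{\kappa-1}\in RH_p^\delta(I)$. Also, $x^{\delta-1}\in RH_\infty^\delta(I)$.
\end{lem}

\begin{proof}
By \eqref{moments} and $h(\kappa)=0$, equality holds in \eqref{RH} on every interval $(0,b)$. Other intervals are handled by the chord argument familiar from the Bellman function literature (cf.\ \cite{SZ}). For $0<a<b\le1$,
\[
(b-a)\avg{w^p}_{(a,b)}=\delta^p\bigl(b\avg{w}_{(0,b)}^p-a\avg{w}_{(0,a)}^p\bigr)\le\delta^p(b-a)\avg{w}_{(a,b)}^p ,
\]
because $u^p$ is convex and $\avg{w}_{(0,b)}=\frac ab\avg{w}_{(0,a)}+\frac{b-a}b\avg{w}_{(a,b)}$. For the increasing weight $w=x^{\delta-1}$, we have $\esup_{(a,b)}w=\delta\avg{w}_{(0,b)}\le\delta\avg{w}_{(a,b)}$.
\end{proof}

Take $\kappa=q^*$ if $p<\infty$, and $\kappa=\delta$ if $p=\infty$. Then $\avg{w}_I=1/\kappa$ and $\avg{\log w}_I=1-\kappa$. By \eqref{moments}, $\avg{w^{-1/(q-1)}}_I$ equals $(q-1)/(q-\kappa)$ for $q>\kappa$ and is infinite for $1<q\le\kappa$. This completes the proof of Theorems \ref{main} and \ref{endpoint}.

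For $\kappa=q_*$ we have $\avg{w}_I=t^*/(t^*-1)$, while $\avg{w^t}_I$ equals $t^*/(t^*-t)$ for $t<t^*$ and is infinite for $t=t^*$. This completes the proof of Theorem \ref{gehring}.

\section{Rectangles in $\R^n$}\label{ndim}
Korenovskyy, Lerner and Stokolos \cite{KLS} proved that Lemma \ref{sun} remains true when $J$ and the $J_k$ are bounded rectangles in $\R^n$ with sides parallel to the axes. Sections \ref{ideas}--\ref{levelproof} use no other property of intervals in proving the upper bounds. The weights of Lemma \ref{power}, viewed as functions of the first coordinate, remain extremal. Hence Theorems \ref{main}, \ref{endpoint} and \ref{gehring} hold with the same sharp constants when all intervals are replaced by such rectangles. This recovers the theorem of \cite{DW} on strong reverse-H\"older classes.

\section{Appendix: The rising sun lemma}
\begin{proof}[Proof of Lemma \ref{sun}]
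Let $J=(a,b)$, and for $a\le x\le b$ define
\[
F(x)=\int_a^xf,\qquad M(x)=\max_{[a,x]}F,\qquad G(x)=\min\{M(x),F(b)\}.
\]
The function $G$ is continuous and non-decreasing. Since $F(b)\ge0$, it agrees with $F$ at $a$ and at $b$. Let the $J_k$ be the components of the open set $U=\{F\ne G\}$.

At a point $x\in U$, either $M(x)>F(b)$ or $M(x)>F(x)$. In the first case $G=F(b)$ near $x$, and in the second case $M$ is constant near $x$. So $G$ is constant on each $J_k$. As $F=G$ at the endpoints of $J_k$, we get $\int_{J_k}f=0$.

The restriction of $F$ to $J\setminus U$ is non-decreasing. Almost every point of this set is a non-isolated point of it at which $F'=f$, and at such a point $f\ge0$.
\end{proof}

\end{document}
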